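\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\makeatletter\let\c@equation\c@theorem\makeatother
\renewcommand{\theequation}{\thetheorem}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\zz}{{\mathbb Z}}
\newcommand{\cc}{{\mathbb C}}
\newcommand{\qq}{{\mathbb Q}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\cala}{{\mathcal A}}
\newcommand{\calf}{{\mathcal F}}
\newcommand{\call}{{\mathcal L}}
\newcommand{\calp}{{\mathcal P}}
\newcommand{\calx}{{\mathcal X}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\hyp}{\operatorname{hyp}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\tr}{\operatorname{tr}}
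\newcommand{\id}{\operatorname{id}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\proof}{\noindent{\bf Proof: }}
\newcommand{\qed}{\qquad\rule{2mm}{2mm}\bigskip}

\begin{document}

\title{On the additivity of higher signatures in the absence of a spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a closed oriented manifold of dimension $n=2m$ or $n=2m+1$ with a
reference map to $BG$ be cut along a hypersurface $F$ and pasted together
again. For odd $n$ assume $b_m^{(2)}(\overline F)=0$. Leichtnam, L\"uck and
Kreck showed that the higher signatures do not change if the assembly map
of $G$ is rationally injective and $\alpha_m(\overline F)=\infty^+$, that
is, if the middle differential of the $G$-covering $\overline F$ has a
spectral gap.

We prove that $\alpha_m(\overline F)>1$ suffices for an arbitrary group $G$,
provided that the fundamental group of each component of $F$ has Gromov
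hyperbolic image. The bound $1$ is optimal in every even dimension. The same
condition suffices if $G$ is hyperbolic. For free abelian or right-angled
Artin image of dimension $d$ the bound is $d$. The proof constructs
homotopy invariant higher signatures of manifolds with boundary without a
gap. It also shows that the middle Novikov-Shubin invariant of an
odd-dimensional closed oriented aspherical manifold with hyperbolic
fundamental group is at most $1$.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Let $M$ and $N$ be compact oriented smooth $n$-dimensional manifolds and let
$\phi,\psi:\partial M\to\partial N$ be orientation preserving
diffeomorphisms. Fix a discrete group $G$ and reference maps
$r_0:M\cup_\phi N^-\to BG$ and $r_1:M\cup_\psi N^-\to BG$ with
$r_0|_M\simeq r_1|_M$ and $r_0|_N\simeq r_1|_N$. Put $F=\partial M$ and
write $n=2m$ or $n=2m+1$. A bar denotes the covering associated to a
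reference map. For a closed oriented manifold $Z$, a map $r:Z\to BG$ and
$u\in H^*(BG;\cc)$, put $\sign_u(Z,r)=\langle\call(Z)\cup r^*u,[Z]\rangle$.
We call $\sign_u$ \emph{additive} in the situation above if
$$\sign_u(M\cup_\phi N^-,r_0)=\sign_u(M\cup_\psi N^-,r_1).$$

For a matrix $b$ over $\cc G$ let $\mu_b(\epsilon)$ be the von Neumann trace
of the spectral projection of $(b^*b)^{1/2}$ for the interval
$(0,\epsilon]$. The kernel of $b$ is not counted. Put
$$\alpha(b)=\liminf_{\epsilon\to0}\frac{\log\mu_b(\epsilon)}{\log\epsilon},$$
and put $\alpha(b)=\infty^+$ if $\mu_b$ vanishes near zero. The value
$\infty^+$ counts as larger than all others. The Novikov-Shubin invariant
$\alpha_m(\overline F)$ is $\alpha(d_m)$ for the $m$-th differential of the
cellular chain complex of $\overline F$. Our assumption depends on a real
number $w\ge0$.

\begin{assumption}\label{ass}
We have $\alpha_m(\overline F)>w$. If $n=2m+1$, then also
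$b_m^{(2)}(\overline F)=0$.
\end{assumption}

The main result is the following.

\begin{theorem}\label{main}
Suppose that each component $F_0$ of $F$ satisfies one of the following
conditions, where $H$ denotes the image of $\pi_1(F_0)$ in $G$.
\begin{enumerate}
\item $H$ or $G$ is Gromov hyperbolic, and $F_0$ satisfies
Assumption~\ref{ass} for $w=1$;
\item The algebra $H^*(BH;\cc)$ is quadratic (it has generators in degree
one and defining relations in degree two) and vanishes above degree $d$,
and $F_0$ satisfies Assumption~\ref{ass} for $w=d$;
\item The assembly map $K_*(BG)\to K_*(C^*_r(G))$ is rationally injective,
$\alpha_m(\overline{F_0})=\infty^+$, and $b_m^{(2)}(\overline{F_0})=0$ if
$n$ is odd.
\end{enumerate}
Then all higher signatures are additive.
\end{theorem}

Case (c) is due to Leichtnam, L\"uck and Kreck \cite[Corollary 0.7]{LLK}.
Cases (a) and (b) are new. They allow the spectrum of $\overline F$ to
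accumulate at zero, and a condition on $H$ leaves $G$ completely arbitrary.
Case (b) covers free abelian and right-angled Artin groups.

Example~\ref{optimal} shows that additivity can fail for hyperbolic $H$ and
$\alpha_m(\overline F)=1$ in every even dimension, and for $H=\zz^d$ and
$\alpha_m(\overline F)=d$ if $d$ is odd. So these bounds are optimal.
Example~\ref{kesten} gives a hypersurface to which (a) applies and which has
no gap.

The proof uses the \emph{order} of a group cocycle
(Definition~\ref{order}). It measures the growth of the associated cyclic
cocycle in terms of operator norms and $\ell^2$-norms. The key fact is that
each cohomology class of a hyperbolic group, whatever its degree, is
represented by a cocycle of order at most $1$ (Theorem~\ref{hyperbolic}).
Cocycles of finite order yield invariants of manifolds with boundary.

\begin{theorem}\label{boundary}
Let $G$ be finitely generated and let $c$ be a cocycle of even degree
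$k\ge2$ and order $\le w$. To each compact oriented $2m$-dimensional
manifold $M$ with reference map $r:M\to BG$ and
$\alpha_m(\overline{\partial M})>w$ one can assign a number $\sign_c(M,r)$
with the following properties.
\begin{enumerate}
\item Closed manifolds\\
If $\partial M$ is empty, then $\sign_c(M,r)=\sign_{[c]}(M,r)$;
\item Glueing formula\\
For a reference map $r:M\cup_\phi N^-\to BG$ we have
$$\sign_{[c]}(M\cup_\phi N^-,r)=\sign_c(M,r|_M)-\sign_c(N,r|_N);$$
\item Homotopy invariance\\
The number $\sign_c(M,r)$ is invariant under orientation preserving homotopy
equivalences of pairs which respect the reference maps up to homotopy.
\end{enumerate}
\end{theorem}

This gives a criterion for a single class, which involves no assembly map.

\begin{corollary}\label{single}
Let $G$ be finitely generated and let $u$ be represented by a cocycle of
order $\le w$. If $F$ satisfies Assumption~\ref{ass} for $w$, then $\sign_u$
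is additive. In particular one can take $w=k$ whenever $u$ is a sum of
products of $k$ classes of degree one.
\end{corollary}

Read in the other direction, Theorem~\ref{main} bounds Novikov-Shubin
invariants.

\begin{corollary}\label{aspherical}
Let $X$ be a closed oriented aspherical manifold with hyperbolic fundamental
group. If $\dim X=2m-1$, then $\alpha_m(\widetilde X)\le1$. If $\dim X=2m$,
then $b_m^{(2)}(\widetilde X)\ne0$ or $\alpha_m(\widetilde X)\le1$.
\end{corollary}

Equality holds for odd-dimensional real hyperbolic manifolds. The gap
theorem of \cite{LLK} gives here only $\alpha_m\ne\infty^+$ in place of
$\alpha_m\le1$.

We conclude with the relation to earlier work. Lott \cite[Section 4.1]{Lo2}
asked which higher signatures are cut and paste invariants. Under the gap
condition, Leichtnam, Lott and Piazza \cite{LLP} proved additivity and the
analogue of Theorem~\ref{boundary} for hyperbolic and virtually nilpotent
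groups. The algebraic approach of \cite{LLK} builds on Weinberger \cite{W}.
The later analytic treatments and the extension to foliated bundles
\cite{LP1,LP2} keep a gap condition. Classes coming from flat hermitian
bundles are additive without any condition; see \cite{Lo2} and the recent
work of Manin, Tshishiku and Weinberger \cite{MTW}. The hypothesis on $G$ in
(c) should not be regarded as automatic, since the preprint \cite{OAI}
presents a counterexample to it. We do not use that preprint.

Several ideas below are borrowed. Large Novikov-Shubin invariants replace a
gap in the index theory of foliations of Benameur and Heitsch \cite{BH}, with
bounds that grow with the degree of the class; see also \cite{BHW}. The use
of index theory to force small spectrum is a theme of Gromov \cite{Gr}. The
pairing with cyclic cocycles is that of Connes and Moscovici \cite{CM}. Our
invariant is a higher determinant in the spirit of \cite{CK}, and plays the
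role that spectral flow has in \cite{LP1}. The matrix of
Section~\ref{forms} is Ranicki's instant surgery obstruction \cite{R1},
applied in the presence of a boundary. Section~\ref{hypsec} uses Roe's
coarse cochains \cite{Roe} and is inspired by \cite{BM} and by the Fredholm
modules of \cite{JV}. What is new is the bound $1$ in all degrees, its
compatibility with automorphisms, and the glueing theory without a gap.

We do not settle Lott's problem. Nor do we know whether the bound in (a) can
be lowered if $n$ is odd or if $G$ itself is hyperbolic.

\section{Hermitian matrices associated to Poincar\'e pairs}\label{forms}

In this section modules are finitely generated based free $\cc G$-modules
and are identified with their duals. Chain complexes are bounded. Recall
from \cite[Chapter 2]{Lu} that $\mu_{b^*}=\mu_b$, that
\begin{equation}\label{dilate}
\mu_{gbh}(\epsilon)\le\mu_b(\|g^{-1}\|\,\|h^{-1}\|\,\epsilon)
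\end{equation}
for invertible $g$ and $h$, and that $\alpha(d_p)$ is a chain homotopy
invariant which is unchanged by induction from a subgroup. Put
$\hyp(b)=\left(\begin{smallmatrix}0&b^*\\b&0\end{smallmatrix}\right)$. For
hermitian matrices we write $\lambda\sim\lambda'$ if they become congruent
over $\cc G$ after adding zero matrices and copies of $\hyp(1)$ to each.
This implies $\alpha(\lambda)=\alpha(\lambda')$.

We use symmetric complexes and Poincar\'e pairs as in \cite{R1}. Let $n=2m$.
After symmetrizing and inserting powers of $i$ as in \cite{HR}, an
$n$-dimensional symmetric structure on $(C,d)$ gives a selfadjoint map
$S:C_p\to C_{n-p}$ with $dS+Sd^*=0$. Thus $S$ is a chain map from the dual
complex $C^{n-*}=(C_{n-*},-d^*)$ to $C$. Define
$$\lambda(C,S)=\begin{pmatrix}S&d\\d^*&0\end{pmatrix}
\qquad\mbox{on }C_m\oplus C_{m+1}.$$
Up to the order of the summands this is the $(m+1)$-th differential of the
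mapping cone of $S$.

For a Poincar\'e pair $(W,B)$ let $\lambda_W$ be this matrix for the
symmetric complex $W/B$. The cone of $S$ is then homotopy equivalent to $B$
shifted up by one. Hence
\begin{equation}\label{alphaW}
\alpha(\lambda_W)=\alpha(d_m:B_m\to B_{m-1}).
\end{equation}

For a Poincar\'e complex $Y$ the cone is contractible, so zero is at most an
isolated point of the spectrum of $\lambda_Y$. By
\cite[Proposition 4.3]{R1}, the class of $Y$ in $L^n(\cc G)$ is represented
by the nonsingular form that $\lambda_Y$ induces on the quotient by its
kernel. So the signature of $Y$ is
\begin{equation}\label{sigma}
\sigma(Y)=[p_+]-[p_-]\in K_0(C^*_r(G)),
\end{equation}
where $p_\pm$ are the positive and negative spectral projections of
$\lambda_Y$.

\begin{lemma}\label{homotopy}
If $f:C\to C'$ is a chain homotopy equivalence with $fSf^*\simeq S'$, then
$\lambda(C,S)\sim\lambda(C',S')$.
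\end{lemma}
\proof
After adding elementary complexes $\cc G\xrightarrow{1}\cc G$ to $C$ and
$C'$, the map $f$ is the component $C\to C'$ of a chain isomorphism. Adding
an elementary complex with zero structure adds $\hyp(1)$, a zero matrix or
nothing to $\lambda$. A chain isomorphism induces a congruence.

It remains to compare homotopic structures $S$ and $S'$ on one complex.
Averaging the homotopy with its negative adjoint gives $S-S'=dK+(dK)^*$ on
$C_m$ for some $K:C_m\to C_{m+1}$. The substitution $(x,y)\mapsto(x,y+Kx)$
is the required congruence.
\qed

\begin{lemma}\label{glue}
Let $(W,B)$ and $(W',B)$ be $2m$-dimensional Poincar\'e pairs and put
$Y=W\cup_BW'^-$. Let $d_B$ be the $m$-th differential of $B$. Then
$$\lambda_W\oplus(-\lambda_{W'})\sim\lambda_Y\oplus\hyp(d_B).$$
\end{lemma}
\proof
Using mapping cylinders we represent $Y$ by $(C,S)$, where $C$ is the sum of
based subcomplexes $W$ and $W'$ with intersection $B$. Let $j:B\to C$ be the
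inclusion. By Lemma~\ref{homotopy} the left side is equivalent to the matrix
of the cone of $j$ with the structure $S\oplus0$, because this cone is
homotopy equivalent to $W/B\oplus W'/B$. Put $\Lambda=\lambda_Y$ and
$V=C_m\oplus C_{m+1}$, and define $J:B_m\to V$ by $Jb=(jb,0)$. The matrix of
the cone is
$$\Lambda'=\begin{pmatrix}\Lambda&J&0\\J^*&0&-d_B^*\\0&-d_B&0\end{pmatrix}
\qquad\mbox{on }V\oplus B_m\oplus B_{m-1}.$$

The restriction of $S$ to the cochains vanishing on $W'$ is homotopic to the
Poincar\'e-Lefschetz equivalence $(C/W')^{n-*}\simeq W$ followed by the
inclusion. As $B$ lies in both $W$ and $W'$, we get a chain map
$j':B\to C^{n-*}$ and a chain homotopy $h$ with
$$j^*j'=0,\qquad -d^*j'=j'd,\qquad j=Sj'+dh+hd.$$
Put $P=(j',h):B_m\to V$ and $Q=(h,j'):B_{m-1}\to V$. These equations give
$$J=\Lambda P+Qd_B,\qquad J^*P=0.$$
Hence $P^*\Lambda P=-P^*Qd_B=-d_B^*Q^*P$. Multiplying out, we obtain
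$$\Lambda'=g^*\bigl(\Lambda\oplus\hyp(d_B)\bigr)g\qquad\mbox{for}\qquad
g=\begin{pmatrix}1&P&0\\0&1&0\\Q^*&\frac12Q^*P&-1\end{pmatrix},$$
and $g$ is invertible.
\qed

\section{Cocycles of finite order}\label{cocycles}

Let $G$ be finitely generated, with word length $|\cdot|$ and balls $G_R$.
For a matrix $b=\sum b(g)g$ over $C^*_r(G)$ let $\|b\|$ be the operator norm
and put $\|b\|_2^2=\tr_G(b^*b)$. For $b\in\cc G$ let $\widehat b$ be the
operator on $\ell^2(G)$ with kernel $b(a^{-1}a')$. Its norm is $\|b\|$.

Let $C^k(G)$ consist of the alternating left invariant functions
$G^{k+1}\to\cc$. The complex $(C^*(G),\delta)$ computes $H^*(BG;\cc)$.
Antisymmetrization $\Alt$ is a cochain map from all invariant functions to
$C^*(G)$ and induces the identity on cohomology. For $c\in C^k(G)$ and
square matrices $b_i$ over $\cc G$ put
$$\tau_c(b_0,\dots,b_k)=\sum_{a_1,\dots,a_k}c(a_0,\dots,a_k)\,
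\tr\prod_{i=0}^kb_i(a_i^{-1}a_{i+1}),\qquad a_0=a_{k+1}=1.$$
This is a cyclic cochain whose Hochschild coboundary is $-\tau_{\delta c}$.
For $k\ge1$ it vanishes if one entry is a scalar matrix.

\begin{definition}\label{order}\em
A cochain $c$ of degree $k\ge1$ has \emph{order $\le w$} if there is a
constant $C$ with
$$|\tau_c(b_0,\dots,b_k)|\le C\,R^w\max_i\|b_i\|_2^2$$
for all $R\ge1$ and all $b_i\in\cc G$ supported in $G_R$ with $\|b_i\|\le1$.
Cochains of degree zero have order $0$ by convention.

For an automorphism $\gamma$ of $G$ we call $(G,\gamma)$
\emph{$w$-regular} if every cohomology class is represented by a cocycle of
order $\le w$, and if for each $\gamma$-invariant class this cocycle $c$ can
be chosen with $\gamma^*c-c=\delta c'$ for some $c'$ of order $\le w$.
\em\end{definition}

The notion of order is independent of the generating set and invariant
under automorphisms. Expanding into entries gives the same estimate for
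matrices of any fixed size.

Let $\calp^k_w$ be the space of invariant functions on $G^{k+1}$ which are
finite sums of products $f_0(a_0)\cdots f_k(a_k)$ with
$|f_i(a)|\le C(1+|a|)^{w_i}$, $w_i\ge0$ and $\sum w_i\le w$. It is preserved
by $\Alt$, and the lower indices add under cup products. A homomorphism
$v:G\to\cc$ gives the cocycle $v(a_1)-v(a_0)$ in $\calp^1_1$.

\begin{lemma}\label{poly}
\begin{enumerate}
\item Alternating elements of $\calp^k_w$ have order $\le w$;
\item If $H^*(BG;\cc)$ is quadratic and vanishes above degree $d$, then
$(G,\gamma)$ is $d$-regular for every $\gamma$.
\end{enumerate}
\end{lemma}
\proof
(a) A product $f_0\cdots f_k$ contributes
$f_0(1)\langle\widehat b_0f_1\widehat b_1\cdots f_k\widehat b_k\delta_1,
\delta_1\rangle$, where the $f_i$ act by multiplication and may be cut off
outside $G_{kR}$. This is bounded by $CR^w\|b_0\|_2\|b_k\|_2$.

(b) Put $V=\hom(G,\cc)$. The cup product maps $V^{\otimes k}$ equivariantly
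to cocycles in $\calp^k_k$, and maps it onto $H^k(BG;\cc)$. By (a) it
suffices to show that tensors with zero cohomology class go to
$\delta\calp^{k-1}_k$. Since the relations are generated in degree two, we
may assume $k=2$.

If $\sum v_j\cup v_j'=\delta q$, then
$q(gh)=q(g)+q(h)-\sum v_j(g)v_j'(h)$. Hence $q$ grows at most quadratically
and
$$q(a_0^{-1}a_1)=q(a_1)-q(a_0)+\sum v_j(a_0)\bigl(v_j'(a_1)-v_j'(a_0)\bigr).$$
This function lies in $\calp^1_2$.
\qed

Next we cross with a circle. Let $v:G\times\zz\to\zz$ be the projection. For
$c\in C^k(G)$ put $c^\sharp=\Alt(c\cup v)\in C^{k+1}(G\times\zz)$. Then
$\delta(c^\sharp)=(\delta c)^\sharp$, and for a cocycle $c$ the class of
$c^\sharp$ is the cross product of $[c]$ with the generator of $H^1(S^1)$.
By Fourier transform we view $b\in\cc[G\times\zz]$ as a family
$b^\theta\in\cc G$ with $\theta\in\rr/2\pi\zz$.

\begin{lemma}\label{circle}
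\begin{enumerate}
\item $\tau_{c^\sharp}(b_0,\dots,b_{k+1})$ is a universal linear combination
of integrals $\int\tau_c(x_0^\theta,\dots,x_k^\theta)\,d\theta$. Here the
list $(x_i)$ arises from $(b_i)$ by applying $\partial_\theta$ to one entry
$b_l$ with $l\ge1$ and then multiplying two cyclically adjacent entries;
\item If $c$ has order $\le w$, then its pullback to $G\times\zz$ has order
$\le w$ and $c^\sharp$ has order $\le w+1$;
\item If $(G,\gamma)$ is $w$-regular, then $(G\times\zz,\gamma\times\id)$ is
$(w+1)$-regular.
\end{enumerate}
\end{lemma}
\proof
(a) Put $a_{k+2}=a_0$. Each $v(a_i^{-1}a_j)$ is a linear combination of the
numbers $v(a_l^{-1}a_{l+1})$ with $1\le l\le k+1$. So $c^\sharp$ is a
combination of terms
$c(a_0,\dots,\widehat{a_i},\dots,a_{k+1})\,v(a_l^{-1}a_{l+1})$. The second
factor differentiates $b_l$, and the omission of $a_i$ multiplies $b_{i-1}$
with $b_i$.

(b) If $k=0$, then $c^\sharp$ is a multiple of $v$ and Lemma~\ref{poly}
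applies. Let $k\ge1$. For $b$ supported in the ball of radius $R$,
Bernstein's inequality and Parseval's identity give
$$\|\partial_\theta b\|\le R\|b\|,\qquad
\|\partial_\theta b\|_2\le R\|b\|_2,\qquad
\textstyle\int\|b^\theta\|_2^2\,d\theta=2\pi\|b\|_2^2.$$
Apply the estimate for $c$ at each $\theta$, bound the maximum by the sum,
and integrate. For the pullback no derivative occurs.

(c) This follows from (b) and the K\"unneth formula.
\qed

\section{Cocycles on hyperbolic groups}\label{hypsec}

This section is devoted to the proof of

\begin{theorem}\label{hyperbolic}
If $G$ is hyperbolic, then $(G,\gamma)$ is $1$-regular for every
automorphism $\gamma$.
\end{theorem}

Let $(a|b)=\frac12(|a|+|b|-|a^{-1}b|)$ be the Gromov product. Fix $\nu$ such
that
$$(a|c)\ge\min\{(a|b),(b|c)\}-\nu\qquad\mbox{for all }a,b,c\in G.$$
Choose a geodesic from $1$ to each $a\in G$. For an integer $t\ge0$ let
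$\pi_t(a)$ be its point at distance $\min\{t,|a|\}$ from $1$. Since
$(a|\pi_ta)=|\pi_ta|$, two applications of the inequality give
\begin{equation}\label{trunc}
d(\pi_ta,\pi_tb)\le d(a,b)+4\nu,\qquad\mbox{and}\qquad
d(\pi_ta,\pi_tb)\le4\nu\ \mbox{ if }(a|b)\ge t.
\end{equation}

Let $\calx^k$ consist of the alternating functions $\omega:G^{k+1}\to\cc$
whose support contains for each $D$ only finitely many tuples of diameter
$\le D$. Let $\calf^k$ consist of the alternating functions with the
following two properties.
\begin{itemize}
\item[(F1)] There is a finite partition of $G$ such that
$\omega(a_0,\dots,a_k)$ depends only on the parts containing the $a_i$;
\item[(F2)] There is an $L$ such that $\omega(a_0,\dots,a_k)=0$ whenever
$(a_i|a_j)\ge L$ for all $i,j$, including $i=j$.
\end{itemize}
A tuple of diameter $\le D$ has $(a_i|a_j)\ge|a_0|-2D$. So $\calf$ is a
subcomplex of $\calx$. Both complexes are invariant under left translations.
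They are also invariant under automorphisms, because a quasi-isometry of a
hyperbolic group distorts Gromov products at most affinely
\cite[Chapter 5]{GH}. Summation over translates defines a cochain map
$$\Sigma:\calx\to C^*(G),\qquad
\Sigma\omega(a_0,\dots,a_k)=\sum_{x\in G}\omega(xa_0,\dots,xa_k).$$

\begin{lemma}\label{HS}
For $\omega\in\calf^k$ the cochain $\Sigma\omega$ has order $\le1$.
\end{lemma}
\proof
We may assume $k\ge1$. Indices are read modulo $k+1$. Take $L$ as in (F2)
and fix $t>L+(k+3)\nu$. Refine the partition of (F1) by the finitely many
fibres of $\pi_t$. Then
\begin{eqnarray*}
\tau_{\Sigma\omega}(b_0,\dots,b_k)
&=&\sum_{a\in G^{k+1}}\omega(a)\prod_ib_i(a_i^{-1}a_{i+1})\\
&=&\sum_{V_0,\dots,V_k}\omega(V_0,\dots,V_k)\operatorname{Tr}(T_0\cdots T_k).
\end{eqnarray*}
The last sum runs over tuples of parts with $\omega(V_0,\dots,V_k)\ne0$, and
$T_i=1_{V_i}\widehat b_i1_{V_{i+1}}$. We show that in each such term two of
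the $T_i$ are Hilbert-Schmidt operators of controlled norm.

Choose $a_i\in V_i$. By (F2) there are $p,q$ with $(a_p|a_q)<L$. If
$p\ne q$, each of the two cyclic arcs between $p$ and $q$ contains a step
with $(a_i|a_{i+1})<L+k\nu$. If $p=q$, then $|a_p|<L$, and the same
inequality holds for $i=p-1$ and $i=p$. In both cases it holds for two
distinct indices. Let $i$ be one of them.

Each $a\in V_i$ has $\pi_ta=\pi_ta_i$, so $a=a_i$ or $(a|a_i)\ge t-\nu$. The
same is true for $V_{i+1}$. For $a\in V_i$ and $a'\in V_{i+1}$ we conclude
$$L+k\nu>(a_i|a_{i+1})\ge\min\{t-\nu,(a|a')\}-2\nu.$$
By the choice of $t$ this gives $(a|a')<L':=L+(k+2)\nu$.

If $(a|ag)<L'$, then $a^{-1}$ lies within a bounded distance of a fixed
geodesic from $1$ to $g$. For given $g$ there are therefore at most
$C(1+|g|)$ such elements $a$. Hence
$$\|T_i\|_{HS}^2\le C\sum_g(1+|g|)\,|b_i(g)|^2\le2CR\,\|b_i\|_2^2$$
if $b_i$ is supported in $G_R$. Estimate the trace by the Hilbert-Schmidt
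norms of these two factors and the operator norms of the others.
\qed

\begin{lemma}\label{qiso}
The inclusion $\calf\to\calx$ induces an isomorphism on cohomology.
\end{lemma}
\proof
For maps $f,g:G\to G$ let $h_{f,g}$ be the antisymmetrized prism operator.
It satisfies $\delta h_{f,g}+h_{f,g}\delta=g^*-f^*$. The value
$h_{f,g}\omega(a)$ is a universal linear combination of values of $\omega$
on tuples formed from the points $f(a_i)$ and $g(a_i)$. It is zero if $f$
and $g$ agree on the tuple $a$. The following three statements hold for all
$t$ which are large in terms of $\omega$.

(i) If $\omega\in\calx$, then $\pi_t^*\omega\in\calf$. Indeed $\pi_t$ has
finite image. By \eqref{trunc} it sends a tuple with all $(a_i|a_j)\ge t$ to
a tuple of diameter $\le4\nu$ at distance $t$ from $1$, on which $\omega$
vanishes.

(ii) If $\omega\in\calf$, then $h_{\pi_t,\id}\omega\in\calf$. For (F1)
refine the partition by the fibres of $\pi_t$. For (F2) note that
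$(a_i|a_j)\ge t$ for all $i,j$ implies that all products among the $a_i$ and
the $\pi_ta_j$ are at least $t-2\nu$.

(iii) If $\omega\in\calx$, then the pointwise finite sum
$h\omega=\sum_{s\ge t}h_{\pi_s,\pi_{s+1}}\omega$ lies in $\calx$. To see
this, let $a$ have diameter $\le D$. The summands with $s\le|a_0|-2D$ involve
tuples of diameter $\le4\nu+2$ at distance $\ge t$ from $1$. They vanish for
large $t$, independently of $D$. The other summands involve tuples of
diameter $\le D+4\nu+2$ at distance $\ge|a_0|-2D$ from $1$. They vanish once
$|a_0|$ is large in terms of $D$.

A cocycle $\omega\in\calx$ satisfies $\omega-\pi_t^*\omega=\delta h\omega$.
So (i) and (iii) give surjectivity. If $\omega\in\calf$ equals
$\delta\omega'$ for $\omega'\in\calx$, then
$\omega=\delta(h_{\pi_t,\id}\omega+\pi_t^*\omega')$. So (i) and (ii) give
injectivity.
\qed

We can now prove Theorem~\ref{hyperbolic}. Let $E$ be the oriented chain
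complex over $\cc$ of the full simplex with vertex set $G$. It is a
projective $\cc G$-resolution of $\cc$, with augmentation $\varepsilon$. We
have $C^*(G)=\hom_G(E,\cc)$ and $\calx=\hom_G(E,\cc G)$. The chains of a
contractible Rips complex \cite[Chapter 4]{GH} form a resolution $P$ of
finite length by finitely generated projective $\cc G$-modules, and
$P\simeq E$. Consider
$$\Theta:\calf\otimes_GE\longrightarrow\calx\otimes_GE\longrightarrow C^*(G),
\qquad\omega\otimes e\mapsto\varepsilon(e)\,\Sigma\omega.$$
The first arrow is a quasi-isomorphism by Lemma~\ref{qiso}, since
$E\simeq P$. Replacing both copies of $E$ by $P$ turns the second arrow into
$\varepsilon_*:\hom_G(P,P)\to\hom_G(P,\cc)$, which is a quasi-isomorphism as
well.

Automorphisms of $G$ act on $\calf\otimes_GE$ and commute with $\Theta$. By
Lemma~\ref{HS} the image of $\Theta$ consists of cochains of order $\le1$.
Given a class $u$, choose a cocycle $z$ such that $c=\Theta z$ represents
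$u$. If $\gamma^*u=u$, then $\gamma^*z-z$ is the coboundary of some $z'$,
and we take $c'=\Theta z'$.
\qed

\section{Novikov-Shubin invariants and signatures of singular forms}
\label{analysis}

In this section $G$ is any finitely generated group. For a matrix $b$ over
$C^*_r(G)$ let $E_\rho(b)$ be its distance from the matrices supported in
$G_\rho$. For $p\ge0$ and $R\ge1$ put
$$\|b\|_{p,R}=\|b\|+\sup_{\rho\ge1}(\rho/R)^pE_\rho(b).$$
From $E_{2\rho}(bb')\le E_\rho(b)\|b'\|+2\|b\|E_\rho(b')$ we get
\begin{equation}\label{leibniz}
\|bb'\|_{p,R}\le C_p\bigl(\|b\|_{p,R}\|b'\|+\|b\|\,\|b'\|_{p,R}\bigr),
\end{equation}
with $C_p$ independent of $R$. The elements with $\|b\|_{p,1}<\infty$ for
all $p$ form a Fr\'echet algebra $\cala(G)$ in which $\cc G$ is dense.
Applied to powers, \eqref{leibniz} shows that the spectral radius for each
norm $\|\cdot\|_{p,1}$ is the one of $C^*_r(G)$. Hence $\cala(G)$ is closed
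under holomorphic functional calculus and has the same $K$-theory as
$C^*_r(G)$.

Call a family $(b_R)_{R\ge1}$ of matrices of fixed size \emph{bounded} if
$\sup_R\|b_R\|_{p,R}<\infty$ for all $p$. Call it \emph{$\beta$-small} if in
addition $\|b_R\|_2^2=O(R^{-\beta})$. The $\beta$-small families form a
two-sided ideal in the algebra of bounded families.

\begin{lemma}\label{small}
Let $c$ have degree $k\ge1$ and order $\le w$. Then $\tau_c$ extends
continuously to $\cala(G)$. Let $\beta>w$ and $\kappa=(\beta-w)/2$. For
$\beta$-small families we have
$$\tau_c(b_{0,R},\dots,b_{k,R})=O(R^{-\kappa}),$$
with a constant depending only on $c$ and on the bounds for the families.
\end{lemma}
\proof
Let $\rho\ge R$. Taking differences of best approximations, write
$b=\sum_{j\ge0}b^{(j)}$, where $b^{(j)}$ is supported in $G_{2^j\rho}$,
$$\|b-b^{(0)}\|=E_\rho(b),\qquad\mbox{and}\qquad
\|b^{(j)}\|\le C_p(2^j\rho/R)^{-p}\|b\|_{p,R}\ \mbox{ for }j\ge1.$$
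Expand $\tau_c$ multilinearly. There are at most $(j+1)^{k+1}$ terms whose
largest index is $j\ge1$. By Definition~\ref{order} each of them is bounded
by
$$C\,(2^j\rho)^w(2^j\rho/R)^{-p}\prod_i\|b_i\|_{p,R}.$$
The choice $\rho=R=1$ and $p>w$ gives continuity.

For the estimate take $\rho=R^{1+\kappa/(w+1)}$ and $p$ large. The terms
above then sum to $O(R^{-\kappa})$, and
$\|b_{i,R}^{(0)}\|_2^2=O(R^{-\beta})$. The remaining term is
$O(\rho^wR^{-\beta})=O(R^{-\kappa})$.
\qed

The next lemma is where the Novikov-Shubin invariant enters. Its point is
that differentiating along a congruence costs no factor $R$.

\begin{lemma}\label{calculus}
Let $\lambda$ be a hermitian matrix over $\cc G$ with
$\alpha(\lambda)>\beta$. Let $g_s$ be invertible matrices over $\cc G$ which
depend smoothly on $s$ in a compact manifold, such that all $g_s^{\pm1}$ are
supported in one finite set. Put $\lambda_s=g_s^*\lambda g_s$. For
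$f\in C_c^\infty(\rr\setminus\{0\})$, the family $f(R\lambda_s)$ and its
first derivatives in $s$ are $\beta$-small, uniformly in $s$.
\end{lemma}
\proof
Put $T=R\lambda_s$. The Taylor polynomial of $e^{i\xi T}$ of degree
$j\ge6|\xi|\,\|T\|$ has error at most $2^{-j}$ and is supported in a ball of
radius $Cj$. Hence $\|e^{i\xi T}\|_{p,R}\le C_p(1+|\xi|)^p$. Therefore
$f(T)=\int\widehat f(\xi)e^{i\xi T}d\xi$ is a bounded family. For a bounded
family $X$, so is the derivative
$$Df[X]=\int i\xi\widehat f(\xi)\int_0^1e^{it\xi T}Xe^{i(1-t)\xi T}\,dt\,d\xi.$$

Since $\|f(T)\|_2^2\le\|f\|_\infty^2\,\mu_{\lambda_s}(C/R)$, the family
$f(T)$ is $\beta$-small by \eqref{dilate}. Write $f=f_1f$ with
$f_1\in C_c^\infty(\rr\setminus\{0\})$. Then
$Df[X]=Df_1[X]f(T)+f_1(T)Df[X]$ is $\beta$-small as well.

Now let $X=g_s^{-1}\partial_sg_s$, so that $\partial_sT=X^*T+TX$. Put
$\widetilde f(x)=xf(x)$. The product rule gives
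$$D\widetilde f[X]=Xf(T)+Df[TX],\qquad
D\widetilde f[X^*]=Df[X^*T]+f(T)X^*.$$
Hence $\partial_sf(T)=D\widetilde f[X+X^*]-Xf(T)-f(T)X^*$, and all three
terms are $\beta$-small.
\qed

Let $c$ be a cocycle of finite order and even degree $k\ge2$. Define a
$1$-form on the group of invertible matrices of a given size over $\cala(G)$
by
$$\eta_c(\dot U)=\tau_c(U^{-1}\dot U,U^{-1},U,\dots,U^{-1},U).$$
In the last $k$ entries we may replace $U^{\pm1}$ by $U^{\pm1}-1$.

\begin{lemma}\label{form}
The form $\eta_c$ is closed and changes sign under $U\mapsto U^{-1}$. If
$c=\delta c'$ and $c'$ has finite order, then $\eta_c$ is the differential
of the function $\frac2k\tau_{c'}(U^{-1},U,\dots,U^{-1},U)$.
\end{lemma}
\proof
The cyclic cocycle $\tau_c$ defines a closed graded trace $\int_c$ on
noncommutative forms of degree $k$ \cite[III.1]{C}. For a smooth family $U$
let $\mathbf d$ be the sum of the universal differential and the de Rham
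differential in the parameters. Put $\vartheta=U^{-1}\mathbf dU$. Then
$\int_c\vartheta^{k+1}=\pm(k+1)\eta_c$. The form
$\mathbf d\vartheta^{k+1}=-\frac12[\vartheta,\vartheta^{k+1}]$ is a graded
commutator, so $\eta_c$ is closed. Inversion replaces $\vartheta$ by
$-U\vartheta U^{-1}$, which gives the sign.

If $c=\delta c'$, all inner terms of the Hochschild coboundary of
$\tau_{c'}$ contain an entry $1$ and vanish. This leaves
$$\eta_c(\dot U)=-\tau_{c'}(U^{-1}\dot UU^{-1},U,\dots,U^{-1},U)
-\tau_{c'}(\dot U,U^{-1},\dots,U,U^{-1}).$$
By cyclicity the derivative of $\tau_{c'}(U^{-1},U,\dots,U^{-1},U)$ is $k/2$
times this expression.
\qed

Fix an odd smooth real function $\chi$ with $\chi=0$ on $[0,1]$ and $\chi=1$
on $[2,\infty)$. Put $U(x)=e^{2\pi i\chi(x)}$. Then $U^{\pm1}-1$ lies in
$C_c^\infty(\rr\setminus\{0\})$. If $c$ has order $\le w$ and $\lambda$ is
hermitian with $\alpha(\lambda)>w$, define
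\begin{equation}\label{sc}
s_c(\lambda)=\frac1{2\pi i\binom k{k/2}}
\int_0^\infty\eta_c\bigl(\partial_tU(t\lambda)\bigr)\,dt.
\end{equation}
We have $U^{-1}\partial_tU=2\pi i\,t^{-1}(x\chi')(t\lambda)$. So
Lemmas~\ref{small} and~\ref{calculus}, with $w<\beta<\alpha(\lambda)$, show
that the integrand is $O(t^{-1-\kappa})$. Hence the integral converges.

\begin{lemma}\label{properties}
\begin{enumerate}
\item $s_c(\lambda\oplus\lambda')=s_c(\lambda)+s_c(\lambda')$ and
$s_c(-\lambda)=-s_c(\lambda)$;
\item $s_c(\lambda)$ depends only on the class of $\lambda$ under $\sim$, and
$s_c(\hyp(b))=0$ if $\alpha(b)>w$;
\item If $\alpha(\lambda)=\infty^+$, then $s_c(\lambda)$ is the pairing
$$\langle\tau_c,[p_+]-[p_-]\rangle
=\tau_c(p_+,\dots,p_+)-\tau_c(p_-,\dots,p_-);$$
\item If $\gamma$ is an automorphism with $\gamma^*c-c=\delta c'$ for $c'$
of order $\le w$, then $s_c(\gamma(\lambda))=s_c(\lambda)$.
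\end{enumerate}
\end{lemma}
\proof
(a) This follows from the definition and Lemma~\ref{form}.

(b) Let $g$ be invertible over $\cc G$. The usual rotation joins the
identity to $g\oplus g^{-1}$ by a path $g_s$ as in Lemma~\ref{calculus}. Put
$\lambda_s=g_s^*(\lambda\oplus0)g_s$. The integral of the closed form
$\eta_c$ over the boundary of the rectangle
$$[0,R]\times[0,1]\ni(t,s)\mapsto U(t\lambda_s)$$
is zero. The side $t=0$ is constant. The side $t=R$ contributes
$O(R^{-\kappa})$ by Lemmas~\ref{small} and~\ref{calculus}. Letting
$R\to\infty$ gives $s_c(g^*\lambda g)=s_c(\lambda)$. Zero matrices and the
matrices $\hyp(b)$ are congruent to their negatives, so $s_c$ vanishes on
them by (a).

(c) For large $t$ we have $\chi(t\lambda)=p_+-p_-$. We may replace the path
$\chi(t\lambda)$ by the broken line from $0$ through $p_+$ to $p_+-p_-$. For
a projection $p$, the integral of $\eta_c$ over the loop $e^{2\pi itp}$ is
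$$2\pi i\,\tau_c(p,\dots,p)\int_0^1|e^{2\pi it}-1|^k\,dt
=2\pi i\binom k{k/2}\tau_c(p,\dots,p).$$

(d) We have
$s_c(\gamma(\lambda))=s_{\gamma^*c}(\lambda)=s_c(\lambda)+s_{\delta c'}(\lambda)$.
By Lemma~\ref{form} the last term is a multiple of the limit of
$\tau_{c'}(U^{-1}-1,U-1,\dots,U-1)$ for $U=U(R\lambda)$ and $R\to\infty$.
This limit is zero by Lemmas~\ref{small} and~\ref{calculus}.
\qed

We need the higher index theorem in the following form. Suppose that the
cyclic cocycle $\tau_c$ of even degree $k$ extends continuously to a
holomorphically closed Fr\'echet algebra between $\cc G$ and $C^*_r(G)$.
Then every closed oriented $2m$-dimensional manifold $Z$ with $r:Z\to BG$
satisfies
\begin{equation}\label{index}
\langle\tau_c,\sigma(Z)\rangle=C_{k,m}\sign_{[c]}(Z,r),
\end{equation}
where $C_{k,m}\ne0$ is a universal constant. This is the theorem of
\cite[Sections 5 and 6]{CM} and \cite{Lo1}, combined with the identification
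of $\sigma(Z)$ with the index of the signature operator \cite{HR}.

Now define
$$\sign_c(M,r)=C_{k,m}^{-1}\,s_c(\lambda_M),$$
using the Poincar\'e pair of $(\overline M,\overline{\partial M})$. This is
possible by \eqref{alphaW}. Part (a) of Theorem~\ref{boundary} follows from
\eqref{sigma}, \eqref{index} and Lemma~\ref{properties}~(c). Parts (b) and
(c) follow from Lemmas~\ref{glue} and~\ref{homotopy} together with
Lemma~\ref{properties}~(a) and~(b).

Odd dimensions are reduced to even ones by the next lemma.

\begin{lemma}\label{odd}
Let $F$ be closed and oriented of dimension $2m$, with
$\alpha_m(\overline F)>w$ and $b_m^{(2)}(\overline F)=0$. Then the
$G\times\zz$-covering of $F\times S^1$ satisfies
$\alpha_{m+1}(\overline F\times\rr)>w+1$.
\end{lemma}
\proof
After Fourier transform, the $(m+1)$-th differential is
$(x,y)\mapsto(dx+\zeta y,-dy)$ with $\zeta=e^{i\theta}-1$. Split the
$\ell^2$-chains of $\overline F$ in degree $m$ into $\overline{\im d}$ and
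its orthogonal complement. For $\zeta\ne0$ this shows that the nonzero
singular values are distributed like the spectrum of
$(\Delta_m+|\zeta|^2)^{1/2}$, where $\Delta_m$ is the combinatorial
Laplacian. Integrating over $\theta$ bounds the density function by
$$\epsilon\cdot\bigl(b_m^{(2)}(\overline F)+\mu_{d_m}(\epsilon)
+\mu_{d_{m+1}}(\epsilon)\bigr).$$
Finally $\alpha_{m+1}(\overline F)=\alpha_m(\overline F)$ by Poincar\'e
duality.
\qed

We deduce Corollary~\ref{single}. In degree zero it is Novikov additivity,
and $\sign_u$ vanishes unless the degree of $u$ has the parity of $n$. For
even $n$ apply Theorem~\ref{boundary}~(b) and~(c). For odd $n$ cross with
$S^1$ and replace $c$ by $c^\sharp$, using Lemmas~\ref{circle}
and~\ref{odd}. The last assertion follows from Lemma~\ref{poly}~(a).

\section{Additivity and mapping tori}\label{tori}

To remove the hypothesis on the ambient group we pass to mapping tori. We
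first show that the higher signatures of the fibre vanish.

\begin{lemma}\label{vanish}
Let $G$ be finitely generated and let $c$ be a cocycle of odd degree and
order $\le w$. Let $F$ be closed and oriented of dimension $2m-1$, with
$r:F\to BG$ and $\alpha_m(\overline F)>w$. Then $\sign_{[c]}(F,r)=0$.
\end{lemma}
\proof
Consider $Y=F\times S^1\to B(G\times\zz)$ and cut it into two cylinders. The
chain complexes of each cylinder and of the common boundary are induced from
$\cc G$. By Lemma~\ref{glue} and \eqref{alphaW} there are hermitian matrices
$\lambda',\lambda''$ over $\cc G$ with $\alpha(\lambda')>w$, and an
invertible matrix $g$ over $\cc[G\times\zz]$, such that
$$g^*\lambda'g=\lambda_Y\oplus\lambda''.$$
Join the identity to $g\oplus g^{-1}$ by the rotation path $g_s$ and put
$\lambda_s=g_s^*(\lambda'\oplus0)g_s$. Integrate $\eta_{c^\sharp}$ over the
boundary of the rectangle $U(t\lambda_s)$, where $(t,s)\in[0,R]\times[0,1]$.
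The result is zero. We evaluate the sides with Lemma~\ref{circle}~(a). It
remains valid on $\cala(G\times\zz)$, because $b\mapsto b^\theta$ and
$b\mapsto\partial_\theta b^\theta$ are continuous maps to $\cala(G)$ by
Bernstein's inequality.

Matrices independent of $\theta$ contribute nothing. So the sides $t=0$ and
$s=0$ give zero. For large $R$ the side $s=1$ gives a fixed nonzero multiple
of $s_{c^\sharp}(\lambda_Y)$. By Lemma~\ref{properties}~(c) and
\eqref{index}, this is a nonzero multiple of $\sign_{[c]}(F,r)$.

On the side $t=R$ we regard
$\lambda_s^\theta=(g_s^\theta)^*(\lambda'\oplus0)g_s^\theta$ as a family of
congruent matrices over $\cc G$ with the two parameters $s$ and $\theta$.
The entry $U^{-1}\partial_sU$ is never differentiated in
Lemma~\ref{circle}~(a). So only first derivatives occur, and by
Lemma~\ref{calculus} all arguments of $\tau_c$ are $\beta$-small for some
$\beta>w$. By Lemma~\ref{small} this side tends to zero.
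\qed

\begin{theorem}\label{torus}
Let $H$ be finitely generated, let $(H,\gamma)$ be $w$-regular and put
$\Gamma=H\rtimes_\gamma\zz$. Let $T$ be the $n$-dimensional mapping torus of
an orientation preserving diffeomorphism of a closed manifold $F$. Let
$T\to B\Gamma$ be a reference map which covers the projection to $S^1$.
Suppose that the induced map $F\to BH$ satisfies Assumption~\ref{ass} for
$w$. Then all higher signatures of $T\to B\Gamma$ vanish.
\end{theorem}
\proof
By Lemmas~\ref{circle}~(c) and~\ref{odd} we may cross with $S^1$ if
necessary and assume $n=2m$. We may also replace $T$ by a disjoint union of
copies of itself. For a closed oriented manifold $Z$ with reference map $r$
put $\call_*(Z)=r_*(\call(Z)\cap[Z])$. We use that, rationally, the
symmetric signature is the image of $\call_*(Z)$ under the assembly map
\cite{R2}. Let $i:H\to\Gamma$ be the inclusion.

Lemma~\ref{vanish} and regularity give $\call_*(F)=0$ in $H_*(BH;\qq)$. This
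has two consequences after passing to a multiple.

Firstly, the boundary map of the Wang sequence sends $\call_*(T)$ to
$\pm\call_*(F)=0$. Since $\call_*$ maps $\Omega_n(BH)\otimes\qq$ onto
$\bigoplus_jH_{n-4j}(BH;\qq)$, there is a closed manifold $Z\to BH$ with
$$i_*\call_*(Z)=\call_*(T).$$
It follows that $i_*\sigma(Z)=\sigma(T)$ in $K_0(C^*_r(\Gamma))\otimes\qq$.

Secondly, the symmetric complex of $F$ bounds an algebraic Poincar\'e pair
$W$ over $\cc H$. Cutting $T$ along $F$ gives a cylinder over $BH$. The
complex of one end is that of the other end twisted by $\gamma^{\pm1}$.
Close the cylinder with $W$ and the twisted copy of $W^-$. This gives a
Poincar\'e complex $Y$ over $\cc H$. After induction to $\cc\Gamma$, the
generator of $\zz$ identifies the two caps, and it does so compatibly with
the identification of the ends which produces $T$. So $i_*Y$ is a twisted
double, and it is algebraically bordant to the mapping torus; compare
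\cite[Lemma 2.8]{LLK}. Hence $i_*\sigma(Y)=\sigma(T)$.

The Pimsner-Voiculescu sequence \cite{PV} for
$C^*_r(\Gamma)=C^*_r(H)\rtimes\zz$ now shows
\begin{equation}\label{pv}
\sigma(Z)-\sigma(Y)\in(1-\gamma_*)K_0(C^*_r(H))\otimes\qq.
\end{equation}

Let $u\in H^k(B\Gamma;\cc)$. We may assume that $k\ge2$ is even, since a
mapping torus has signature zero. The class $i^*u$ is $\gamma$-invariant.
Choose $c$ and $c'$ for it as in Definition~\ref{order}. Then pairing with
$\tau_c$ is $\gamma$-invariant on $K_0(C^*_r(H))$. Using \eqref{index} and
\eqref{pv}, then Lemma~\ref{glue} and Lemma~\ref{properties}, we get
\begin{eqnarray*}
C_{k,m}\sign_u(T)&=&C_{k,m}\sign_{i^*u}(Z)
~=~\langle\tau_c,\sigma(Y)\rangle\\
&=&s_c(\lambda_W)-s_c(\gamma^{\pm1}(\lambda_W))~=~0.
\end{eqnarray*}
The last line is defined because $\alpha(\lambda_W)=\alpha_m(\overline F)>w$
by \eqref{alphaW}.
\qed

We now prove Theorem~\ref{main}. By \cite[Lemma 1.5]{LLK}, the difference of
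the two glued manifolds in $\Omega_n(BG)$ is represented by the mapping
torus of $\phi^{-1}\circ\psi$, with a reference map extending $r_0|_F$. Each
of its components $T_0$ is the mapping torus of a diffeomorphism of some
component $F_0$ of $F$. It suffices to show that the higher signatures of
$T_0\to BG$ vanish.

Let $g\in G$ be the image of the stable letter of
$\pi_1(T_0)=\pi_1(F_0)\rtimes\zz$. It normalizes $H$. In cases (a) and (b)
let $H'$ be whichever of $H$ and $G$ satisfies the hypothesis, and let
$\gamma$ be conjugation by $g$ on $H'$. The reference map factors through
$B(H'\rtimes_\gamma\zz)$. Assumption~\ref{ass} holds for the $H'$-covering
of $F_0$, since $L^2$-Betti numbers and Novikov-Shubin invariants are
unchanged by induction. The pair $(H',\gamma)$ is $w$-regular by
Theorem~\ref{hyperbolic} or by Lemma~\ref{poly}~(b). So Theorem~\ref{torus}
applies.

In case (c), the manifold $T_0$ and the nullbordant map
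$F_0\times S^1\to F_0\to BG$ are glued from the same two cylinders. So
\cite[Corollary 0.7]{LLK} applies.
\qed

\begin{example}\label{optimal}\em
Let $X$ be a closed oriented aspherical manifold with fundamental group $H$.
Put $G=H\times\zz$ and $M=N=X\times[0,1]$, and glue by the identity. Let
$r_0:X\times S^1\to BG=X\times S^1$ be the identity and let $r_1$ be the
projection onto $X\times\{1\}$. Their restrictions to $M$ and to $N$ are
homotopic. The higher signature belonging to the fundamental cohomology
class is $1$ for $r_0$ and $0$ for $r_1$. So additivity fails, and
Theorem~\ref{main}~(a) gives Corollary~\ref{aspherical}.

If $X$ is a real hyperbolic manifold of dimension $2m-1$, or the circle for
$m=1$, then $\alpha_m(\widetilde X)=1$. If $X$ is the torus of dimension
$d=2m-1$, then $\alpha_m(\widetilde X)=d$. See \cite[Chapters 2 and 5]{Lu}
for these values. Hence the strict inequalities in Theorem~\ref{main}~(a)
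and~(b) cannot be relaxed.
\em\end{example}

\begin{example}\label{kesten}\em
Let $H$ be free on $x_1,\dots,x_5$. By Kesten's computation \cite{K}, the
spectral measure of $\sum(x_i+x_i^{-1})$ has the density
$5\sqrt{36-x^2}/(\pi(100-x^2))$ on $[-6,6]$. So $a=\sum(x_i+x_i^{-1})-6$ has
$\alpha(a)=3/2$.

Attach a $3$-cell to the wedge of five circles and $S^2$ along
$a\in\zz H=\pi_2$. Let $Z$ be the boundary of a smooth regular neighborhood
of this complex in $\rr^9$. The projection of $Z$ to the complex is
$5$-connected. Hence $\alpha_3(\widetilde Z)=3/2$, and
$\alpha_6(\widetilde Z)=3/2$ by Poincar\'e duality. The boundary
$F=Z\times S^3$ of the $12$-dimensional manifold $Z\times D^4$ therefore has
$\alpha_6(\widetilde F)=3/2$.

For every group $G$ containing $H$, Theorem~\ref{main}~(a) shows that
cutting and pasting along $F\to BH\to BG$ preserves all higher signatures.
The gap condition of \cite{LLP} and \cite{LLK} fails for this hypersurface.
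\em\end{example}

\end{document}
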